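# Bandwidth selection under martingale difference errors: sharp moment conditions and a phase transition for ARCH(1) noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mallows and generalized cross-validation (GCV) bandwidths for kernel estimation of a trend observed with stationary martingale difference errors. Benhenni, Girard and Louhichi proved that their gap to the minimizer of the average squared error is asymptotically normal, assuming more than 16 moments and a decay of covariances up to order six. We show that first-order optimality needs only ergodicity and a finite variance. For GCV, the normal limit holds for every ergodic sequence with a finite fourth moment, and for i.i.d. errors with finite variance. For both criteria it holds with $20/9$ moments and a rate in the law of large numbers for the squared errors. Counterexamples show that these conditions are sharp. For ARCH(1) errors, the limit is normal if and only if the tail index exceeds $20/9$. Below this index the convergence is slower and the limit is stable.

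## 1 Introduction

A kernel estimate of a trend depends on a bandwidth, which is commonly chosen by minimizing Mallows' criterion or a GCV criterion. The natural target is the bandwidth $\hat h_n$ that minimizes the average squared error. For independent errors, the theory of these selectors goes back to Rice (1984). Härdle, Hall and Marron (1988) showed, with all moments finite, that their gap to $\hat h_n$ is asymptotically normal at rate $n^{3/10}$. Hall, Lahiri and Polzehl (1995) obtained first-order results for other selectors under mixing, again with all moments finite.

The closest work to ours is Benhenni, Girard and Louhichi (2022), hereafter BGL. They extend the normal limit to errors forming a stationary martingale difference sequence (MDS). They require a finite moment of order greater than 16 and a decay of the covariances between products of up to six errors. For ARCH(1) errors with parameter $\alpha$, this covers $\alpha<0.163$. A companion paper (Benhenni, Girard and Louhichi, 2021) treats the excess of average squared error for stochastic volatility errors. On the basis of simulations, BGL conjecture that their limit theorem holds for ARCH errors with a fourth moment ($\alpha<0.577$). They also conjecture that moments beyond the fourth are necessary for first-order optimality.

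We prove the first conjecture and disprove the second. Our main findings are the following.

- First-order optimality holds for every ergodic MDS with finite variance.
- For GCV, the normal limit holds under one condition on the averages of the squared errors, which is automatic for ergodic errors with a fourth moment. Mallows' criterion carries an extra term, which we identify.
- For ARCH(1) errors, the normal limit holds exactly when $\alpha<\alpha_*\approx0.925$. For $\alpha>\alpha_*$ the limit is stable, and Mallows' criterion oversmooths with limiting probability above $0.9$.

The general plan, which is to linearize the criterion and apply a martingale central limit theorem, is that of Härdle, Hall and Marron and of BGL. Giraitis, Taniguchi and Taqqu (2017) give central limit theorems for a single quadratic form in an ergodic MDS with four moments. Here we need estimates that are uniform in the bandwidth, for forms whose variance may be infinite. We obtain them by summation by parts and $L^1$ martingale inequalities, in place of chaining with high moments. For the stable limit we use the telescoping method of Jakubowski (1997) and Bartkiewicz et al. (2011).

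Section 2 sets out the model. Section 3 states the results and applies them to ARCH and GARCH errors. Section 4 contains the proofs.

## 2 Model and notations

We observe $Y_i=r(x_i)+\epsilon_i$ at $x_i=i/n$, $1\le i\le n$, where $r\in C^2[0,1]$. The errors are centered, with variance $\sigma^2\in(0,\infty)$. The Priestley–Chao estimator is
$$\hat r(x)=\frac1{nh}\sum_{j=1}^nK\Big(\frac{x-x_j}h\Big)Y_j .$$
The kernel $K$ is even, has integral one, vanishes outside $[-1,1]$, and is $C^2$ on $[-1,1]$. We take $K(\pm1)=K'(\pm1)=0$, as for the biweight kernel. This is implicit in BGL, who differentiate the criteria twice in $h$.

Let $u\ge0$ be a $C^1$ weight with compact support in $(0,1)$, and write $u_i=u(x_i)$. Put
$$\mu=\int t^2K(t)\,dt,\qquad A=\mu^2\int u\,r''^2,\qquad B=\int u\int K^2,\qquad G(t)=-tK'(t).$$
We assume $A>0$. The function $D(s)=As^4/4+\sigma^2B/s$ has the unique minimizer $c=(\sigma^2B/A)^{1/5}$ on $(0,\infty)$, and $D''(c)=5Ac^2$. Fix $0<a<c<b$, and let $h_n^*=cn^{-1/5}$ and $H_n=[an^{-1/5},bn^{-1/5}]$.

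With $t(h)=K(0)/(nh)$, define
$$T_n(h)=\frac1n\sum_iu_i(\hat r(x_i)-r(x_i))^2,\qquad {\rm RSS}(h)=\frac1n\sum_iu_i(Y_i-\hat r(x_i))^2,$$
$${\rm CL}(h)={\rm RSS}(h)+2\sigma^2t(h)\,\frac1n\sum_iu_i,\qquad G_{\rm X}(h)={\rm RSS}(h)\,\Xi(t(h)).$$
Here $\Xi(t)=1+2t+O(t^2)$ has a bounded second derivative near $0$. Ordinary GCV corresponds to $\Xi(t)=(1-t)^{-2}$. Let $\hat h_n$, $\hat h_M$ and $\hat h_G$ be any measurable minimizers over $H_n$ of $T_n$, ${\rm CL}$ and $G_{\rm X}$. Finally, set
$$Z_k=\frac1k\sum_{i=1}^k(\epsilon_i^2-\sigma^2),\qquad \Delta_n=n^{-9/10}\sum_{i=1}^nu_i(\epsilon_i^2-\sigma^2).$$

## 3 Main results and applications

**Conditions (C).** The sequence $(\epsilon_i)_{i\in\mathbb Z}$ is a strictly stationary MDS for its natural filtration $(\mathcal F_i)$, with $0<\sigma^2<\infty$, and $Z_k\to0$ in probability.

Indexing by $\mathbb Z$ is no restriction. The last requirement holds for every ergodic sequence. By uniform integrability, it gives $E|Z_k|\to0$.

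**Proposition 3.1.** *Under Conditions (C), the ratios $\hat h_n/h_n^*$, $\hat h_M/h_n^*$, $\hat h_G/h_n^*$, $T_n(\hat h_M)/T_n(\hat h_n)$ and $T_n(\hat h_G)/T_n(\hat h_n)$ tend to $1$ in probability.*

So no moment beyond the second is needed for first-order optimality. For the limit law we add one assumption.

**Condition (V).** Either $V_k:=E\min(Z_k^2,\,k^{1/8}|Z_k|)\to0$, or $E(\epsilon_1^2\mid\mathcal F_0)$ is bounded.

**Theorem 3.1.** *Assume (C) and (V), and let*
$$\Sigma^2=\frac{4\sigma^{6/5}}{25A^{8/5}B^{2/5}}\Big(\mu^2\int u^2r''^2+\frac{2A}B\int u^2\int(K-G)^2\Big).$$

*(i) $n^{3/10}(\hat h_G-\hat h_n)\Rightarrow\mathcal N(0,\Sigma^2)$.*

*(ii) We have*
$$n^{3/10}(\hat h_M-\hat h_G)=-\Big(\frac{2K(0)}{5Ac^4}+o_P(1)\Big)\Delta_n+o_P(1).$$
*In particular, $n^{3/10}(\hat h_M-\hat h_n)\Rightarrow\mathcal N(0,\Sigma^2)$ if $\Delta_n\to0$ in probability.*

*(iii) For $\hat h=\hat h_G$, and also for $\hat h=\hat h_M$ if $\Delta_n\to0$ in probability, $n(T_n(\hat h)-T_n(\hat h_n))\Rightarrow\frac52Ac^2\Sigma^2\chi_1^2$.*

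**Corollary 3.1.** *Assume (C), and put $\theta(p)=(4-p)/(8p)$. Condition (V) holds if*
$$\|Z_k\|_{p/2}=o(k^{-\theta(p)})\quad\text{for some }p\in[2,4].\tag{3.1}$$
*The normal limit therefore holds*

- *(a) for $\hat h_G$, if $E\epsilon_0^4<\infty$;*
- *(b) for $\hat h_G$, if the errors are i.i.d.;*
- *(c) for both $\hat h_G$ and $\hat h_M$, if $\|Z_k\|_{10/9}=o(k^{-1/10})$.*

*Proof.* For $q=p/2\in[1,2]$ we have
$$V_k\le k^{(2-q)/8}E|Z_k|^q=\big(k^{\theta(p)}\|Z_k\|_q\big)^q.\tag{3.2}$$
In case (a), $\theta(4)=0$ and $\|Z_k\|_2\to0$ by uniform integrability. In case (b), the conditional variance is constant. Case (c) is (3.1) with $p=20/9$. Moreover, for $w=u$ or $w=u^2$, summation by parts gives
$$E\Big|\sum_iw(x_i)(\epsilon_i^2-\sigma^2)\Big|\le\frac Cn\sum_{k\le n}k\,E|Z_k|.\tag{3.3}$$
Hence $E|\Delta_n|\to0$ in case (c). ∎

The hypotheses of BGL make ${\rm Cov}(\epsilon_0^2,\epsilon_k^2)$ summable, so that $\|Z_k\|_2=O(k^{-1/2})$. Their Theorem 3.1 is thus contained in case (c).

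The next result shows that $o$ cannot be replaced by $O$ in (3.1) for $20/9\le p<4$. It also shows that no lower moment can replace the fourth in (a).

**Proposition 3.2.** *Let $K(0)>0$ and $20/9\le p<4$. There is a stationary ergodic MDS with variance $\sigma^2$, $E|\epsilon_0|^p<\infty$ and $\|Z_k\|_{p/2}=O(k^{-\theta(p)})$, for which neither $n^{3/10}(\hat h_G-\hat h_n)$ nor $n^{3/10}(\hat h_M-\hat h_n)$ converges in law to $\mathcal N(0,\Sigma^2)$.*

**Remark 3.1.** The two selectors can differ at second order even when all moments are finite. Multiply a stationary Gaussian sequence with covariance $(1+|k|)^{-\delta}$, $0<\delta<1/10$, by independent random signs. Case (a) applies. However, $\Delta_n$ is a quadratic Gaussian polynomial with variance of order $n^{1/5-2\delta}$, so it is not tight, by (T5) below. If $K(0)\ne0$, then $n^{3/10}(\hat h_M-\hat h_n)$ is not tight either.

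### 3.1 Application to GARCH(1,1) and ARCH(1) processes

Let $(\eta_i)$ be i.i.d. with mean $0$ and variance $1$. Consider the stationary solution of
$$\epsilon_i=\eta_i\sqrt{v_i},\qquad v_{i+1}=\alpha_0+\alpha_1\epsilon_i^2+\alpha_2v_i,$$
where $\alpha_0>0$, $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2<1$. It is ergodic and satisfies (C), so Proposition 3.1 always applies.

**Proposition 3.3.** *If $E|\eta_0|^{20/9}<\infty$ and $E(\alpha_1\eta_0^2+\alpha_2)^{10/9}<1$, the normal limit holds for both selectors.*

*Proof.* Let $q=10/9$. Iterating the recursion and using Minkowski's inequality gives $v_0\in L^q$. So $d_i=\epsilon_i^2-v_i$ is a stationary MDS in $L^q$. Summing the recursion gives
$$(1-\alpha_1-\alpha_2)\,kZ_k=(1-\alpha_2)\sum_{i=1}^kd_i+v_1-v_{k+1}.\tag{3.4}$$
Split $d_i=d_i'+d_i''$ into a bounded stationary MDS and a stationary MDS with small $L^q$ norm. Burkholder's inequality gives $\|\sum_{i\le k}d_i\|_q\le O(\sqrt k)+Ck^{1/q}\|d_0''\|_q$. Hence $\|kZ_k\|_q=o(k^{9/10})$, and Corollary 3.1(c) applies. ∎

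Now take the ARCH(1) model of BGL: $\eta_i$ is standard normal and $v_i=\sigma^2(1-\alpha)+\alpha\epsilon_{i-1}^2$, with $0<\alpha<1$. This process is strongly mixing at a geometric rate, and
$$P(|\epsilon_0|>x)\sim C_0x^{-\kappa},\qquad C_0>0,$$
where $\kappa>2$ solves $E(\alpha\eta_0^2)^{\kappa/2}=1$ (Goldie, 1991; Davis and Mikosch, 1998; see also Lemma 3.1 of BGL). We have $\kappa>20/9$ exactly when
$$\alpha<\alpha_*:=\frac12\Big(\frac{\sqrt\pi}{\Gamma(29/18)}\Big)^{9/10}\approx0.925 .$$

**Theorem 3.2.** *Let $K(0)>0$, and let $\hat h$ be $\hat h_G$ or $\hat h_M$.*

*(i) If $\alpha<\alpha_*$, then $n^{3/10}(\hat h-\hat h_n)\Rightarrow\mathcal N(0,\Sigma^2)$.*

*(ii) If $\alpha=\alpha_*$, this sequence is tight, and all its limit laws have infinite variance.*

*(iii) If $\alpha>\alpha_*$, then $n^{6/5-2/\kappa}(\hat h-\hat h_n)$ converges in law to a nondegenerate centered stable law of index $\kappa/2$. For $\hat h_M$, this law is totally skewed to the left, and*
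$$P(\hat h_M>\hat h_n)\to2/\kappa>0.9 .$$

We do not identify the limit at the single value $\alpha_*$, nor the scale of the stable laws.

### 3.2 Comparison with the Monte Carlo study of BGL

BGL report a poor normal fit for $\alpha=0.75$, $0.9$ and $0.98$, with a bias toward oversmoothing. By Theorem 3.2, the normal limit is valid for the first two values, so the poor fit there is a finite-sample effect. For $\alpha=0.98$ the normal limit is false, and the limiting probability of oversmoothing is about $0.97$.

## 4 Proofs

Conditions (C) are in force and $n$ is large. The letter $C$ denotes a constant, and $\varpi$ a deterministic function tending to $0$ at $0$. Both may change from line to line.

Put $N=n^{1/5}$, $m=n^{4/5}$ and $s=Nh\in[a,b]$, and write $\|F\|_{(1)}=\sup_{[a,b]}(|F|+|F'|)$. Let
$$f_s^0(t)=K(t/s)/s,\qquad f_s^j=\partial_s^jf_s^0\quad(j=1,2),\qquad\psi=f_c^1=-c^{-2}(K-G)(\cdot/c),$$
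with $f_s^2(\pm s)=0$. For bounded $f$ vanishing outside $[-b,b]$, let
$$W_i(f)=m^{-1/2}\sum_kf(k/m)\epsilon_{i-k}.$$
Let $\phi(x)=\min(x^2,|x|)$. We use five standard tools.

**(T1) Summation by parts.** Over an interval of indices, $|\sum a_k\epsilon_k|$ is at most $\max|a_k|+\sum|a_{k+1}-a_k|$ times the largest absolute partial sum of the $\epsilon_k$, started from either fixed endpoint.

**(T2) The inequality of Burkholder, Davis and Gundy (1972).** For martingale differences $d_i$,
$$EF\Big(\max_k\Big|\sum_{i\le k}d_i\Big|\Big)\le C\,EF\Big(\big(\textstyle\sum_id_i^2\big)^{1/2}\Big)$$
whenever $F$ is convex and increasing on $[0,\infty)$, with $F(0)=0$ and $F(2x)\le CF(x)$. This covers $x^q$ for $q\ge1$. It also covers $\phi(x)$ and $\phi(x^2)$, which are within constant factors of such functions.

**(T3)** We have $\phi(x+y)\le4\phi(x)+4\phi(y)$. If $(y_\nu)$ is a random vector and $\pi=\sum E\phi(y_\nu)$, then $E(\sum y_\nu^2)^{1/2}\le\sqrt\pi+\pi$. To see this, separate the coordinates with $|y_\nu|\le1$ from the others.

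**(T4) Truncation.** Write $\epsilon_i=\epsilon_i'+\epsilon_i''$, where $\epsilon_i'=\epsilon_i1_{|\epsilon_i|\le M}-E(\epsilon_i1_{|\epsilon_i|\le M}\mid\mathcal F_{i-1})$. Both parts are stationary MDS, $|\epsilon_i'|\le2M$, and $\|\epsilon_0''\|_2\to0$ as $M\to\infty$.

**(T5)** A polynomial $X$ of degree at most two in independent signs, or in Gaussian variables, satisfies $EX^4\le81(EX^2)^2$ (O'Donnell, 2014, Chapters 9 and 11). The Paley–Zygmund inequality then gives $P(|X|\ge\|X\|_2/2)\ge1/144$.

### 4.1 Main lemmas for the proof of Proposition 3.1

Let $\ell=\lceil bm\rceil+1$, $J=\lceil n/\ell\rceil\asymp N$, and $I_\nu=\{(\nu-1)\ell+1,\dots,\nu\ell\}$. Define
$$\Omega_i=m^{-1/2}\max_{1\le k\le\ell}|\epsilon_{i-1}+\dots+\epsilon_{i-k}|,\qquad\omega_\nu=m^{-1/2}\max_I\Big|\sum_{j\in I}\epsilon_j\Big|,$$
where $I$ ranges over the subintervals of $I_{\nu-1}\cup I_\nu\cup I_{\nu+1}$. The variable $\Omega_i$ is $\mathcal F_{i-1}$-measurable, and $\Omega_i\le\omega_\nu$ for $i\in I_\nu$. The key quantities are
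$$\gamma_n(M)=E\Big[\Big(\frac1n\sum_{i=1}^n\epsilon_i^2\Omega_i^21_{\Omega_i\ge M}\Big)^{1/2}\Big],\qquad\gamma_n=\gamma_n(0).$$

**Lemma 4.1.**

*(i) The variables $\omega_1^2$, indexed by $n$, are uniformly integrable, and $\gamma_n=o(\sqrt N)$.*

*(ii) Let $\rho_n\ge1$ and $\pi_n=J\,E\phi\big(Z_\ell/(\rho_n\sqrt N)\big)$. If $\pi_n=O(1)$, then $\gamma_n=O(\rho_n)$. In particular, $\gamma_n=O(1)$ if $(V_k)$ is bounded.*

*(iii) Under (V), $\gamma_n=O(1)$ and $\lim_{M\to\infty}\limsup_n\gamma_n(M)=0$.*

*Proof.* (i) By (T4) and (T2), $\omega_1$ is at most the sum of a variable with $L^4$ norm at most $CM$ and a variable with $L^2$ norm at most $C\|\epsilon_0''\|_2$. This gives uniform integrability. It follows that $E\max_{\nu\le J}\omega_\nu^2=o(J)$. By Cauchy–Schwarz, $\gamma_n^2\le\sigma^2E\max_{\nu\le J}\omega_\nu^2$.

(ii) Let $R=\rho_n\sqrt N$ and $z_\nu=\ell^{-1}\sum_{i\in I_\nu}(\epsilon_i^2-\sigma^2)$, which has the law of $Z_\ell$. By (T2) with $F(x)=\phi(x^2)$,
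$$E\phi(\omega_\nu^2/R)\le C\,E\phi\big((3\sigma^2+z_{\nu-1}+z_\nu+z_{\nu+1})/R\big)\le C\big(R^{-2}+E\phi(Z_\ell/R)\big).$$
Since $J\le CR^2$, (T3) yields
$$E\Big(\sum_{\nu\le J}\omega_\nu^4\Big)^{1/2}\le CR(1+\pi_n),\qquad E\Big(\sum_{\nu\le J}z_\nu^2\Big)^{1/2}\le R(\sqrt{\pi_n}+\pi_n).$$
Grouping the indices into blocks gives
$$\frac1n\sum_i\epsilon_i^2\Omega_i^21_{\Omega_i\ge M}\le\frac CN\sum_\nu\omega_\nu^21_{\omega_\nu\ge M}+\frac CN\Big(\sum_\nu z_\nu^2\Big)^{1/2}\Big(\sum_\nu\omega_\nu^4\Big)^{1/2}.$$
Take square roots and expectations, and apply Cauchy–Schwarz:
$$\gamma_n(M)\le C\big(E\omega_1^21_{\omega_1\ge M}\big)^{1/2}+C\rho_n\big[(\sqrt{\pi_n}+\pi_n)(1+\pi_n)\big]^{1/2}.\tag{4.1}$$
This proves the first claim. For $\rho_n=1$ we have $\pi_n\le CV_\ell$, because $\sqrt N\asymp\ell^{1/8}$.

(iii) If $V_k\to0$, use (4.1) with $\rho_n=1$, together with (i). If the conditional variance is bounded, Jensen's inequality gives $\gamma_n(M)^2\le CE\omega_1^21_{\omega_1\ge M}$. ∎

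**Lemma 4.2.** *(i) Let $w=u$ or $w=u^2$, and let $f,g$ be bounded, piecewise continuous and zero outside $[-b,b]$. Then*
$$\frac1n\sum_iw(x_i)W_i(f)W_i(g)\to\sigma^2\int w\int fg\quad\text{in }L^1.$$

*(ii) Let $a_i(s)$ be deterministic Lipschitz functions, with uniformly bounded values and Lipschitz constants. Then*
$$E\sup_{s,\ \|g\|_\infty\le1}\Big|\frac1n\sum_{i=1}^na_i(s)W_i(g)\Big|\le CN^{-1/2}.$$

*Proof.* (i) The sum equals $n^{-1}\sum_{j,l=1}^nq_{jl}\epsilon_j\epsilon_l$. The $q_{jl}$ are bounded and vanish for $|j-l|>2\ell$, and $q_{jj}=w(x_j)\int fg+o(1)$ uniformly in $j$. By (3.3), the diagonal part has the stated limit.

Now replace $\epsilon$ by $\epsilon'$. By Cauchy–Schwarz and orthogonality, both the full sum and its diagonal change by at most $C\|\epsilon_0''\|_2$ in $L^1$. For $\epsilon'$, the off-diagonal part is a sum of martingale differences, with second moment $O(M^4m/n)$. Let $n\to\infty$ and then $M\to\infty$.

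(ii) The supremum is at most $n^{-1}m^{-1/2}\sum_{|k|\le\ell}\sup_s|\sum_ia_i(s)\epsilon_{i-k}|$. Each inner supremum has expectation at most $C\sqrt n$, by orthogonality and the bound $\sup|F|\le|F(a)|+\int_a^b|F'|$. ∎

We now decompose the estimation error. For $u_i\neq0$,
$$N^2(\hat r(x_i)-r(x_i))=\beta_i(s)+r(x_i)e_n(s)+W_i(f_s^0),\tag{4.2}$$
where
$$\beta_i(s)=\frac{N^2}m\sum_kf_s^0(k/m)\big(r(x_{i-k})-r(x_i)\big),\qquad e_n(s)=N^2\Big(\frac1m\sum_kf_s^0(k/m)-1\Big).$$
The functions $f_s^0$ and $f_s^1$ are uniformly Lipschitz, with integrals $1$ and $0$. Hence $\|e_n\|_{(1)}=O(N^{-2})$. In Taylor's formula for $r$, the linear term cancels because $K$ is even. Thus, uniformly in $i$ and $s$,
$$\beta_i^{(j)}(s)=\tfrac12\mu\,r''(x_i)\,\partial_s^j(s^2)+o(1),\qquad j=0,1,2.\tag{4.3}$$
These functions of $s$ are $C^1$ and piecewise $C^2$. Second derivatives are understood outside a finite set.

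**Lemma 4.3.** *Let $\mathcal T(s)=mT_n(s/N)$ and $\tilde{\mathcal T}(s)=n^{-1}\sum_iu_i(\beta_i(s)+W_i(f_s^0))^2$. Then $\|\mathcal T-\tilde{\mathcal T}\|_{(1)}=O_P(N^{-2})$, and*
$$\sup_s|\tilde{\mathcal T}^{(j)}(s)-D^{(j)}(s)|=o_P(1),\qquad j=0,1,2.$$

*Proof.* Let $\xi_n=J^{-1}\sum_{\nu\le J}\omega_\nu^2=O_P(1)$. For Lipschitz $f$, (T1) gives
$$|W_i(f)|\le C\|f'\|_1\,\omega_\nu,\qquad i\in I_\nu.\tag{4.4}$$
The first claim follows from (4.2), (4.4) and the bound on $e_n$.

For the second claim, expand the square and differentiate. By (4.3), the deterministic terms converge uniformly to the derivatives of $As^4/4$.

The cross terms tend to $0$ uniformly by Lemma 4.2(ii). In the term containing $\beta_i''$, we first replace $\beta_i''$ by $\mu r''(x_i)$. By (4.3) and (4.4), this costs $o_P(1)$.

The remaining terms are $\Lambda(f_s^j,f_s^{j'})$ with $j+j'\le2$, where $\Lambda(f,g)=n^{-1}\sum_iu_iW_i(f)W_i(g)$. By Lemma 4.2(i), they converge for each $s$. Their limits are continuous and combine into the derivatives of $\sigma^2B/s$. It therefore suffices to show that their increments between $s$ and $s'$ are at most $C\xi_n(\varpi(|s-s'|)+1/m)$.

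For $j,j'\le1$, this follows from (4.4), since $s\mapsto\partial_tf_s^j$ is continuous into $L^1$.

For the pair $(0,2)$, let $f'$ be Lipschitz. Apply (4.4) to $f$ and to $f(\cdot+1/m)-f$. On $I_\nu$, the sequence $u_iW_i(f)$ then has maximum and total variation at most $C\|f''\|_1\omega_\nu$. By (T1), for $|k|\le\ell$,
$$\Big|\sum_{i\in I_\nu}u_iW_i(f)\epsilon_{i-k}\Big|\le C\|f''\|_1\sqrt m\,\omega_\nu^2 .$$
Summing over $\nu$ and $k$, we obtain
$$|\Lambda(f,g)|\le C\xi_n\|f''\|_1\,\frac1m\sum_k|g(k/m)|.$$
The required bound follows by bilinearity, because $K''$ is bounded and uniformly continuous on $(-1,1)$. ∎

The next lemma controls the random part of the selection criteria. Put
$$Q_n(f)=(nm)^{-1/2}\sum_{i=1}^n\epsilon_i\sum_{k\ge1}(u_i+u_{i-k})f(k/m)\epsilon_{i-k},$$
$$M_n(s)=n^{-1/2}\sum_iu_i\beta_i(s)\epsilon_i+Q_n(f_s^0).$$

**Lemma 4.4.** *We have $E\|M_n\|_{(1)}\le C(1+\gamma_n)$ and*
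$$E\sup_{|s-c|\le\delta}|M_n'(s)-M_n'(c)|\le\varpi(\delta)(1+\gamma_n).$$

*Proof.* The linear part and its first two derivatives are bounded in $L^2$, uniformly in $s$. Integrating in $s$ gives both bounds for this part.

For $0<t\le b$, (T1) bounds the inner sum in $Q_n(1_{(0,t]})$ by $C\sqrt m\,\Omega_i$. So (T2) with $F(x)=x$ gives $E|Q_n(1_{(0,t]})|\le C\gamma_n$. For Lipschitz $f$ vanishing on $[b,\infty)$,
$$Q_n(f)=-\int_0^bf'(t)\,Q_n(1_{(0,t]})\,dt .$$
Consequently, for a family of such functions,
$$E\sup_f|Q_n(f)|\le C\gamma_n\int_0^b\sup_f|f'(t)|\,dt.$$
Apply this to the families $\{f_s^0\}$, $\{f_s^1\}$ and $\{f_s^1-f_c^1:|s-c|\le\delta\}$. For the last one, the integral tends to $0$ with $\delta$ by dominated convergence. ∎

### 4.2 Proof of Proposition 3.1

From now on, $\hat h$ denotes either $\hat h_G$, in which case we set $\iota=0$, or $\hat h_M$, in which case $\iota=1$. Write $\hat s=N\hat h$ and $\hat s_n=N\hat h_n$.

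Let $\bar S=n^{-1}\sum u_i\epsilon_i^2$ and $t=K(0)/(sm)$. Expanding the square in ${\rm RSS}$ and using (4.2), we get
$$m\,{\rm RSS}=m\bar S(1-2t)+\mathcal C(s),$$
$$\mathcal C(s)=\mathcal T(s)-2N^{-1/2}M_n(s)-2N^{-3}e_n(s)\sum_iu_ir(x_i)\epsilon_i .$$
The last term has $\|\cdot\|_{(1)}$ norm $O_P(N^{-5/2})$. By Lemmas 4.1(i) and 4.4, $N^{-1/2}\|M_n\|_{(1)}=o_P(1)$. Thus $\|\mathcal C\|_{(1)}=O_P(1)$. Now
$$m\,{\rm CL}=m\bar S+\mathcal C(s)-2N^{-1/2}K(0)\Delta_n/s,$$
$$m\,G_{\rm X}=m\bar S+\mathcal C(s)+m\bar S\big[(1-2t)\Xi(t)-1\big]+\mathcal C(s)\big[\Xi(t)-1\big].$$
The function $(1-2t)\Xi(t)-1$ is $O(t^2)$, and its derivative is $O(t)$. So the last two terms have $\|\cdot\|_{(1)}$ norm $O_P(1/m)$. Therefore $\hat s$ minimizes
$$\mathcal T(s)-2N^{-1/2}\big(M_n(s)+\iota K(0)\Delta_n/s\big)+\mathcal R(s),\qquad\|\mathcal R\|_{(1)}=O_P(N^{-2}).\tag{4.5}$$

By (3.3), $N^{-1/2}\Delta_n=o_P(1)$. Hence both $\mathcal T$ and the function (4.5) converge uniformly to $D$ in probability. It follows that $\hat s$ and $\hat s_n$ tend to $c$, and that $\mathcal T(\hat s)$ and $\mathcal T(\hat s_n)$ tend to $D(c)>0$. ∎

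### 4.3 Proof of Theorem 3.1

#### Step 1: linearization of the gap

Put $L_n=M_n'(c)+\iota\psi(0)\Delta_n$, and note that $\psi(0)=-K(0)/c^2$.

**Lemma 4.5.** *Under (C) alone,*
$$n^{3/10}(\hat h-\hat h_n)=\Big(\frac2{5Ac^2}+o_P(1)\Big)L_n+o_P(1+\gamma_n).$$

*Proof.* With probability tending to one, $\hat s$ and $\hat s_n$ lie in $(a,b)$. Then $\mathcal T'(\hat s_n)=0$, and Lemma 4.3 gives, uniformly for $s$ between $\hat s_n$ and $\hat s$,
$$\mathcal T'(s)=(5Ac^2+o_P(1))(s-\hat s_n)+O_P(N^{-2}).\tag{4.6}$$
The derivative of (4.5) vanishes at $\hat s$, so
$$\mathcal T'(\hat s)=2N^{-1/2}\big(M_n'(\hat s)-\iota K(0)\Delta_n/\hat s^2\big)+O_P(N^{-2}).$$
By Lemma 4.4, $M_n'(\hat s)=M_n'(c)+o_P(1+\gamma_n)$ and $M_n'(c)=O_P(1+\gamma_n)$. Compare the two displays, using $n^{3/10}(\hat h-\hat h_n)=\sqrt N(\hat s-\hat s_n)$. ∎

#### Step 2: convergence of the quadratic variation

Assume (V). We have $M_n'(c)=n^{-1/2}\sum_i\epsilon_iU_i$, where
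$$U_i=u_i\beta_i'(c)+m^{-1/2}\sum_{k\ge1}(u_i+u_{i-k})\psi(k/m)\epsilon_{i-k}.$$
The variable $U_i$ is $\mathcal F_{i-1}$-measurable, and $|U_i|\le C(1+\Omega_i)$ by (T1). Let $\psi_+=\psi1_{(0,\infty)}$. By (4.3) and orthogonality,
$$\max_i\big\|U_i-u_i\big(c\mu r''(x_i)+2W_i(\psi_+)\big)\big\|_2\to0 .\tag{4.7}$$
Lemma 4.2 then gives, in probability,
$$\frac1n\sum_iU_i^2\to\mathcal V:=c^2\mu^2\int u^2r''^2+\frac{2\sigma^2}{c^3}\int u^2\int(K-G)^2 .$$

We claim that
$$\frac1n\sum_i(\epsilon_i^2-\sigma^2)U_i^2\to0\quad\text{in probability}.\tag{4.8}$$
Since $\|W_{i+1}(\psi_+)-W_i(\psi_+)\|_2^2=O(1/m)$, (4.7) implies $\max_i\|U_{i+1}-U_i\|_2\to0$. Let $g_i=\min(U_i^2,M)$. Divide the indices into consecutive groups of fixed length $k$, and replace each $g_i$ by the first value in its group.

The resulting differences are bounded and tend to $0$ in probability, uniformly in $i$. The $\epsilon_i^2$ are uniformly integrable. So the replacement changes $n^{-1}\sum(\epsilon_i^2-\sigma^2)g_i$ by $o(1)$ in $L^1$, and
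$$\limsup_nE\Big|\frac1n\sum_i(\epsilon_i^2-\sigma^2)g_i\Big|\le M\,E|Z_k|.$$
Letting $k\to\infty$ shows that the left side is zero.

For large $M$, we have $0\le U_i^2-g_i\le C\Omega_i^21_{\Omega_i\ge M'}$, where $M'\to\infty$ with $M$. Lemma 4.1(i) and (iii) now give (4.8). Hence $n^{-1}\sum\epsilon_i^2U_i^2\to\sigma^2\mathcal V$ in probability.

#### Step 3: convergence in distribution of $M_n'(c)$

We use the theorem of McLeish (1974), in the $L^1$ form of Gänssler and Häusler (1979). If a martingale difference array satisfies $E\max_i|\zeta_{ni}|\to0$ and $\sum_i\zeta_{ni}^2\to v$ in probability, with $v$ constant, then $\sum_i\zeta_{ni}\Rightarrow\mathcal N(0,v)$. Here
$$n^{-1/2}E\max_{i\le n}|\epsilon_iU_i|\le C(1+M)\,n^{-1/2}E\max_{i\le n}|\epsilon_i|+C\gamma_n(M).$$
The first term tends to $0$ because $\sigma^2<\infty$. The second is controlled by Lemma 4.1(iii). Therefore $M_n'(c)\Rightarrow\mathcal N(0,\sigma^2\mathcal V)$.

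#### End of the proof of Theorem 3.1

Since $c^5=\sigma^2B/A$, we have $4\sigma^2\mathcal V/(5Ac^2)^2=\Sigma^2$. As $\gamma_n=O(1)$, Lemma 4.5 with $\iota=0$ proves (i). Subtracting the expansions for $\iota=1$ and $\iota=0$ proves (ii). Integrating (4.6) gives
$$n\big(T_n(\hat h)-T_n(\hat h_n)\big)=\big(\tfrac52Ac^2+o_P(1)\big)N(\hat s-\hat s_n)^2+o_P(1),$$
which proves (iii). ∎

### 4.4 Proof of Proposition 3.2

We start with a lower bound that is also used in Section 4.5. Suppose that the signs of the errors are i.i.d., symmetric and independent of $(|\epsilon_i|)$. Given $(|\epsilon_i|)$, the variable $L_n$ is a polynomial of degree at most two in the signs. Its conditional second moment is at least
$$\Upsilon_n^2=\frac1{nm}\sum_i\sum_{k\ge1}(u_i+u_{i-k})^2\psi(k/m)^2\epsilon_i^2\epsilon_{i-k}^2 .$$
By (T5), for both values of $\iota$,
$$P(|L_n|\ge x/2)\ge P(\Upsilon_n\ge x)/144 .\tag{4.9}$$
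Fix an interval $I\subset(0,1)$ of positive length on which $u$ is bounded away from zero.

**Construction.** Let $q=p/2$, $\theta=\theta(p)$ and $\lambda\ge1$. Choose primes $N_j$ such that $m_j=N_j^4$ and $n_j=N_j^5$ satisfy $m_{j+1}\ge2n_j$, and such that $\lambda\sum_jN_j^{-1/2}\le1$. Let the $O_j$ be independent and uniform modulo $n_j$, and let $(\eta_i)$ be random signs, independent of each other and of $(O_j)$. Set
$$g_{ji}=\lambda\sqrt{N_j}\,1\{(i+O_j)\bmod n_j<m_j\},\qquad\epsilon_i=\varsigma\,\eta_i\Big(1+\sum_jg_{ji}\Big)^{1/2},$$
where $\varsigma^2\in[\sigma^2/2,\sigma^2]$ is chosen to give variance $\sigma^2$.

This is a stationary MDS. It is ergodic because it is a factor of the product of a Bernoulli shift and an ergodic rotation; the periods $n_j$ are coprime. Also $\|g_{j0}\|_q=\lambda m_j^{-\theta}$ is summable, so $E|\epsilon_0|^p<\infty$.

**The rate of $Z_k$.** Complete periods contribute nothing to $\sum_{i\le k}(g_{ji}-Eg_{ji})$. Let $X$ be the uncentered sum over the remaining $k\bmod n_j$ terms. Then
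$$0\le X\le\lambda N_j^{1/2}\min(k,m_j),\qquad EX\le\lambda N_j^{-1/2}\min(k,n_j).$$
Use $EX^q\le\|X\|_\infty^{q-1}EX$ and $1-1/q\ge1/10\ge\theta$. This gives
$$k^\theta\|Z_k\|_q\le2\sigma^2\lambda\sum_j\min(1,k/m_j)^\theta\,\min(1,n_j/k)^{1/q}.$$
The sum is bounded in $k$. Indeed, at most one $j$ has $m_j\le k\le n_j$, and the other terms decrease geometrically. By (3.2) and Lemma 4.1(ii), $\gamma_n=O(1)$.

**Failure of the limit.** Take $n=n_j$ with $j$ large. With probability at least $|I|/2$, the set $\{i:x_i\in I\}$ contains $m$ consecutive indices with $g_{ji}>0$. On this event,
$$\Upsilon_n^2\ge c_1\lambda^2\,\frac1m\sum_{1\le k<m}\Big(1-\frac km\Big)\psi(k/m)^2\ge c_2\lambda^2,$$
since $\psi(0)\ne0$. The constants $c_1,c_2>0$ do not depend on $\lambda$. By (4.9) and Lemma 4.5,
$$\limsup_nP\big(n^{3/10}|\hat h-\hat h_n|\ge c_3\lambda\big)\ge|I|/288,$$
with $c_3>0$ also independent of $\lambda$. For large $\lambda$, this excludes the limit $\mathcal N(0,\Sigma^2)$. ∎

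### 4.5 Proof of Theorem 3.2

Part (i) follows from Proposition 3.3. Assume now that $\tau:=\kappa/2\in(1,10/9]$. Put $y=n^{1/\tau}$ and $\rho_n=y/n^{9/10}\ge1$. We will use the bound
$$E(\epsilon_{i+k}^2\mid\mathcal F_i)\le\sigma^2+\alpha^k\epsilon_i^2,\tag{4.10}$$
and the fact that $P(|X|>x)\le Cx^{-\tau}$ implies $E\phi(X/z)\le Cz^{-\tau}$ for all $z>0$.

#### Step 1: the order of the gap

The function $\phi(\sqrt{\cdot})$ is subadditive. So (3.4) and (T2) give
$$E\phi(kZ_k/z)\le Ckz^{-\tau}.$$
Taking $k=\ell$ and $z=y$, Lemma 4.1(ii) yields $\gamma_n=O(\rho_n)$. Taking $z=k^{1/\tau}$, (3.3) yields $E|\Delta_n|=O(\rho_n)$. Thus $L_n/\rho_n$ is tight, and Lemma 4.5 becomes
$$n^{6/5-2/\kappa}(\hat h-\hat h_n)=\frac2{5Ac^2}\,\frac{L_n}{\rho_n}+o_P(1).\tag{4.11}$$

For a lower bound, fix $x\ge1$ and let $z=xy$. Let $\mathcal K$ count the indices $i$ with $x_i,x_{i+1}\in I$ and $\epsilon_i^2>z$. Then $E\mathcal K\to C_0|I|x^{-\tau}$. By (4.10) and Markov's inequality,
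$$P(\epsilon_0^2>z,\ \epsilon_k^2>z)\le Cz^{-\tau}(z^{-1}+\alpha^k).$$
Using this for $k\le\sqrt n$, and geometric mixing for larger $k$, we get $\limsup E\mathcal K^2\le Cx^{-\tau}$. Hence $\liminf P(\mathcal K>0)\ge c_4x^{-\tau}$ for some $c_4>0$.

At the first index $i$ counted by $\mathcal K$, the innovation $\eta_{i+1}$ is independent of the past, and $|\epsilon_i\epsilon_{i+1}|\ge\sqrt\alpha\,z|\eta_{i+1}|$. The corresponding term of $\Upsilon_n^2$, together with (4.9), gives
$$\liminf_nP(|L_n|>x\rho_n)\ge c_5x^{-\tau},\qquad x\ge1,\tag{4.12}$$
with $c_5>0$. When $\tau=10/9$ we have $\rho_n=1$, and this proves (ii). From now on $\tau<10/9$, so $n^{9/10}=o(y)$.

#### Step 2: reduction to finitely many lags

For an integer $d\ge2$, define the centered variables
$$X_i=d^{-1}(\epsilon_i+\dots+\epsilon_{i-d+1})^2-(1-\iota)\epsilon_i^2-\iota\sigma^2 .$$
We claim that
$$\lim_{d\to\infty}\limsup_nE\Big|\frac{L_n}{\rho_n}-\frac{\psi(0)}y\sum_iu_iX_i\Big|=0.\tag{4.13}$$
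Expand the square in $X_i$ and use that $u$ is Lipschitz. For fixed $d$, up to a term of $L^1$ norm $O(n^{9/10})$,
$$n^{9/10}L_n-\psi(0)\sum_iu_iX_i=\sum_i\epsilon_i\sum_{k\ge1}(u_i+u_{i-k})w_k\epsilon_{i-k},$$
where $w_k=\psi(k/m)-\psi(0)(1-k/d)_+$. The sequence $(w_k)$ has uniformly bounded variation, and $|w_k|\le Ck/d$.

Let $g=\lfloor d^{1/3}\rfloor$. By (T1), the inner sum is bounded by $C(g/d)\sum_{k\le g}|\epsilon_{i-k}|+C\sqrt m\,\Omega_{i-g}$. By (T2), the double sum therefore has $L^1$ norm at most
$$\frac{Cg^2}d\,E\Big(\sum_{i\le n}\epsilon_i^4\Big)^{1/2}+C\sqrt m\,E\Big(\sum_{i\le n}\epsilon_{i+g}^2\Omega_i^2\Big)^{1/2}.\tag{4.14}$$
The first expectation is $O(y)$ by (T3).

For the second we use the concave function inequality of Burkholder (1973, Theorem 20.1). For nonnegative variables $z_i$, not necessarily adapted,
$$E\Big(\sum_iz_i\Big)^{1/2}\le2E\Big(\sum_iE(z_i\mid\mathcal F_i)\Big)^{1/2}.$$
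By (4.10), the second term of (4.14) is then at most $C\sqrt{nm}\,(1+\alpha^{g/2}\gamma_n)\le C(n^{9/10}+\alpha^{g/2}y)$. The upper limit in (4.13) is thus at most $C(g^2/d+\alpha^{g/2})$, which proves the claim.

#### Step 3: the stable limit for fixed $d$

This step follows the method of Bartkiewicz et al. (2011). Let $\mathcal E$ be the closed cone of functions
$$\Psi(t)=\int_0^\infty\big[b_+(e^{\mathrm itx}-1-\mathrm itx)+b_-(e^{-\mathrm itx}-1+\mathrm itx)\big]\,\tau x^{-\tau-1}dx,$$
where $b_\pm\ge0$, and where we require $b_-=0$ if $\iota=1$. These are characteristic exponents of centered $\tau$-stable laws, or zero.

Let $S_k=X_1+\dots+X_k$. Up to a constant and a time shift, $S_k$ is a quadratic form in finitely many of $\epsilon_1,\epsilon_2,\dots$ By induction on $j\ge1$,
$$\epsilon_j=|\epsilon_0|\,\alpha^{j/2}|\eta_1\cdots\eta_{j-1}|\,\eta_j+R_j,$$
with $|R_j|$ bounded by a polynomial in $|\eta_1|,\dots,|\eta_j|$. So $S_k$ has the law of $\epsilon_0^2\Theta+R$, where $R\in L^2$, and where $\Theta$ is independent of $\epsilon_0$ and has all moments.

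Breiman's (1965) lemma on the tails of products gives $x^\tau P(\pm S_k>x)\to C_0E(\Theta_\pm^\tau)$. The limit for the left tail is zero if $\iota=1$, since then $X_i\ge-\sigma^2$. Put $\varphi_k(t)=Ee^{\mathrm itS_k/y}$. The classical theory of domains of attraction (Feller, 1971, XVII.5) gives
$$n(\varphi_k-1)\to\Psi_k\in\mathcal E.$$
This limit and the estimates below are uniform for bounded $t$.

By stationarity, $\varphi_{k+1}-\varphi_k=E[(e^{\mathrm itX_0/y}-1)e^{\mathrm itS_k/y}]$. Let $\zeta=1+\sum_{0\le j<d}\epsilon_{-j}^2$. For $k\ge d$, (4.10) gives
$$|\varphi_{k+1}-2\varphi_k+\varphi_{k-1}|\le Cy^{-2}E\big[\min(y,\zeta)\,|X_k|\big]\le C\big(y^{-2}+\alpha^kE\phi(\zeta/y)\big)\le C\big(y^{-2}+\alpha^k/n\big).$$
Let $k_n=\lfloor\sqrt n\rfloor$. Summing these bounds, we get for $d\le k_0\le k\le k_n$,
$$n\,|(\varphi_{k+1}-\varphi_k)-(\varphi_{k_0+1}-\varphi_{k_0})|\le C(n^{3/2}y^{-2}+\alpha^{k_0}).$$
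Here $n^{3/2}y^{-2}\to0$. It follows that $\Psi_{k+1}-\Psi_k$ converges. Its limit $\Psi$ equals $\lim\Psi_k/k$, so it belongs to $\mathcal E$. Averaging over $k$ gives
$$\frac n{k_n}(\varphi_{k_n}-1)\to\Psi .$$

Now cut $\{1,\dots,n\}$ into blocks of length $k_n$, separated by gaps of length $\lfloor\log^2n\rfloor$. Delete the gaps and the last incomplete block, and replace $u$ on each block by its value at the first index. This changes $\sum u_iX_i$ by $O(\sqrt n\log^2n)=o(y)$ in $L^1$. By geometric mixing, the characteristic function of the remaining sum differs by $o(1)$ from the product over the blocks. Therefore
$$E\exp\Big(\frac{\mathrm it}y\sum_iu_iX_i\Big)\to\exp\int_0^1\Psi(tu(x))\,dx=\exp\Big(\Psi(t)\int u^\tau\Big).$$

#### End of the proof of Theorem 3.2

By (4.13), the limits found in Step 3 converge, locally uniformly in $t$, as $d\to\infty$, and $L_n/\rho_n\Rightarrow\psi(0)\mathcal S$. The law of $\mathcal S$ is their weak limit, so its exponent lies in $\mathcal E$. By (4.12), $\mathcal S$ is nondegenerate. Together with (4.11), this proves the stable limit in (iii).

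If $\iota=1$, then $\mathcal S$ is a centered $\tau$-stable variable that is totally skewed to the right. Its law is continuous, and $P(\mathcal S<0)=1/\tau$ (Zolotarev, 1986, Section 2.2). Since $\psi(0)<0$, we conclude that $P(\hat h_M>\hat h_n)\to1/\tau=2/\kappa$. ∎
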